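\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tf}{\mathring{\nabla}^2}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{outline}{Outline}
\newtheorem*{notation}{Notation}

\begin{document}
\title[Fill-ins near the critical parameter]{Fill-ins of nonnegative scalar curvature near the critical parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Sigma,\gamma)$ be a closed surface and $H$ a positive function on it. For spheres of positive curvature, Jauregui found a critical value $\lambda_0$ such that the data $(\Sigma,\gamma,\lambda H)$ bound a 3-manifold of nonnegative scalar curvature if $\lambda<\lambda_0$, but not if $\lambda>\lambda_0$. He conjectured that the black holes in these fill-ins disappear at the threshold, in the sense that the Bartnik inner mass tends to zero as $\lambda\nearrow\lambda_0$. We prove this conjecture.

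We also show that the threshold is sharp pointwise. Every positive function lying below $\lambda_0H$, and different from it somewhere, has a fill-in. No function lying above $\lambda_0H$, and different from it somewhere, has one. The results hold for every metric on every closed, connected, orientable surface for which $\lambda_0>0$.
\end{abstract}

\maketitle

\section{Introduction}
In general relativity, a compact Riemannian 3-manifold of nonnegative scalar curvature models a region of nonnegative energy density at a moment of time symmetry. Its area-minimizing surfaces model black holes. The metric and mean curvature of the boundary limit what such a region can contain, and if the mean curvature is too large there is no region at all. This paper concerns boundary data that are close to being impossible.

\begin{definition}
By \textbf{Bartnik data} we mean a triple $(\Sigma,\gamma,H)$ consisting of a closed, connected, orientable surface, a smooth metric, and a smooth positive function. A \textbf{valid fill-in} is a compact, connected Riemannian 3-manifold of nonnegative scalar curvature, such that one boundary component is $(\Sigma,\gamma)$ with outward mean curvature $H$ and all others are minimal. The data are of \textbf{positive type} if some valid fill-in has a minimal boundary component, and of \textbf{negative type} if there is no valid fill-in.
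\end{definition}

The size of the black holes that the data can enclose is measured by the following quantity, due to Bray \cite{bray}.

\begin{definition}
The \textbf{Bartnik inner mass} is the supremum of $\sqrt{A/16\pi}$ over all valid fill-ins, where $A$ is the least area in the homology class of $\Sigma$. We write $m(\lambda)$ for the inner mass of $(\Sigma,\gamma,\lambda H)$. The \textbf{critical parameter} $\lambda_0$ is the supremum of those $\lambda>0$ for which $(\Sigma,\gamma,\lambda H)$ has a valid fill-in, or zero if there are none.
\end{definition}

For spheres of positive Gauss curvature, the main theorem of Jauregui \cite{jauregui} says that $0<\lambda_0<\infty$, that $\lambda H$ is of positive type exactly when $\lambda<\lambda_0$, and that it is of negative type when $\lambda>\lambda_0$. In the last section of \cite{jauregui} he conjectured that $m(\lambda)\to0$ as $\lambda\nearrow\lambda_0$, and asked whether $\lambda_0H$ has a fill-in.

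Finiteness of $\lambda_0$ has since been established in great generality \cite{mm, sww, miao_nnsc, fhh, baer, wang_wei}, and existence for small $\lambda$ has been carried over to spacetime data \cite{ekm}. Much less is known near $\lambda_0$. The Shi--Tam extension \cite{shi_tam} and the Penrose inequality \cite{bray} bound the inner mass by the Brown--York mass (cf.\ \cite{miao_rpi}). This gives the conjecture when $H$ is a multiple of the Euclidean mean curvature of $\gamma$. For every other $H$, however, Jauregui, Miao and Tam \cite{jmt} showed that the critical data have positive Brown--York mass. To our knowledge the conjecture was open for such data, even when $\gamma$ is round. Our main result is the following.

\begin{thm}\label{thm_main}
Let $(\Sigma,\gamma,H)$ be Bartnik data with $\lambda_0>0$. Then $\lambda_0$ is finite, and:
\begin{enumerate}
\item $m(\lambda)\to0$ as $\lambda\nearrow\lambda_0$.
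\item If $0<H'\le\lambda_0H$ and $H'\not\equiv\lambda_0H$, then $(\Sigma,\gamma,H')$ is of positive type.
\item If $H'\ge\lambda_0H$ and $H'\not\equiv\lambda_0H$, then $(\Sigma,\gamma,H')$ is of negative type.
\end{enumerate}
If the lowest eigenvalue $\Lambda$ of $-\Delta+K$ on $(\Sigma,\gamma)$ is positive, then $\lambda_0\ge\sqrt{\Lambda/6}\,/\max H$. In particular, (1)--(3) hold whenever the Gauss curvature $K$ is positive.
\end{thm}

Thus the threshold governs all functions comparable to $\lambda_0H$, and not only its constant multiples. We do not decide whether $\lambda_0H$ itself has a fill-in. By (2), however, there are fill-ins whose mean curvature equals $\lambda_0H$ outside any prescribed disk.

The difficulty is that nearly critical fill-ins obey no known bounds on curvature, volume or topology, so we cannot pass to a limit. We must instead raise their mean curvature, at every point of $\Sigma$, by an amount that does not depend on the fill-in.

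\begin{outline}
In section \ref{sec_matter} we exchange the black holes of a fill-in for a definite volume of positive scalar curvature. Section \ref{sec_harmonic} shows that removing this curvature conformally raises the mean curvature on a well-distributed subset of $\Sigma$. In section \ref{sec_proof} we spread the gain over all of $\Sigma$ and prove Theorem \ref{thm_main}. Section \ref{sec_open} lists open problems, and the appendices collect facts on collars, gluing and minimizing surfaces.
\end{outline}

\begin{notation}
We write $R$ for scalar curvature, $\nu$ for the outward normal, $|S|$ for area, $\ol u$ for the mean of $u$ over a surface, and $\tf$ for the trace-free Hessian. When $\gamma$ is understood, we refer to Bartnik data by the function $H$ alone.
\end{notation}

\section{Replacing black holes by matter}\label{sec_matter}
A black hole at the end of a very long neck is nearly invisible from $\Sigma$. We therefore cut the neck along stable spheres of constant mean curvature and fill these in anew.

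\subsection{Fill-ins of stable spheres}
For a closed, connected surface $S$, let $\Lambda(S)$ be the lowest eigenvalue of $-\Delta+K$. The constants in the next lemma do not depend on the metric, and this is essential.

\begin{lemma}\label{lemma_hessian}
Suppose $\Lambda(S)\ge0$, and let $f>0$ be a first eigenfunction. Then
\begin{enumerate}[(a)]
\item $\int_S|\tf\psi|^2\le\frac92\int_S(\Delta\psi)^2$ for all $\psi\in W^{2,2}(S)$, and
\item $\int_S f^2\le2|S|\,\ol f^{\,2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be smooth, $F=\Delta\psi$ and $v=|\nabla\psi|$. Where $v>0$, use an orthonormal frame whose first vector is $\nabla\psi/v$. On $\{v=0\}$ the Hessian vanishes almost everywhere. Bochner's formula and the equation for $f$ give
\[
\int (F^2-\psi_{22}^2-\psi_{12}^2)=\int(|\nabla v|^2+Kv^2)\ge\int|\nabla v-v\nabla\log f|^2 .
\]
Put $y=-\langle\nabla\psi,\nabla\log f\rangle$. Keeping only the first component on the right,
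\begin{equation}\label{eqn_kato}
\int\left[(F-\psi_{22}+y)^2+\psi_{22}^2+\psi_{12}^2\right]\le\int F^2 .
\end{equation}
Since $2|\tf\psi|^2=(F-2\psi_{22})^2+4\psi_{12}^2$, part (a) follows from the triangle inequality in $L^2$.

Inequality \eqref{eqn_kato} also gives $\|F+y\|_2\le\sqrt2\|F\|_2$. Choose $\psi$ with $F=f-\ol f$. Then $\int fy=\int fF=\|F\|_2^2$, so $2\|F\|_2^2\le\sqrt2\|F\|_2\|f\|_2$. Hence $\|f\|_2^2-|S|\ol f^{\,2}=\|F\|_2^2\le\frac12\|f\|_2^2$, which is (b).
\end{proof}

\begin{prop}\label{prop_ball}
Let $(S,\gamma)$ be a sphere and $h>0$ a constant with $6h^2\le\Lambda=\Lambda(S)$. Then $(S,\gamma,h)$ is filled in by a ball of positive scalar curvature. This ball contains compact sets $T\subset D$, with $T$ disjoint from $S$, such that
\[
\Vol(D)\le(2+2h)(1+h^{-2})|S|,\qquad \Vol(T)\ge|S|/10,\qquad R\ge h^2\text{ on }T,
\]
and $\int_Tk\le4\int_Sk+4\int_D|\nabla k|$ for every Lipschitz function $k\ge0$.
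\end{prop}
The idea is to build a collar whose slices are all homothetic to $S$. We find its lapse by duality.

\begin{proof}
\emph{Step 1:} For smooth $N>0$, solve $\Delta\psi_N=N-\ol N$ and put
\[
\Q(N)=-\Delta N+\left(K-\tfrac34h^2\right)N-\frac{h^2|\tf\psi_N|^2}{2N}.
\]
This expression is concave and homogeneous of degree one in $N$. We claim that $\Q(N)>\frac\Lambda3\ol N$ everywhere for some $N$. If not, apply the Hahn--Banach theorem in $C^0(S)$ to separate $\{q>\Lambda/3\}$ from the convex set of functions lying below some $\Q(N)$ with $\ol N=1$. This gives a nonnegative measure $\mu$ of mass $|S|$ such that
\begin{equation}\label{eqn_dual}
\int\Q(N)\,d\mu\le\tfrac\Lambda3|S|\,\ol N\qquad\text{for all }N>0 .
\end{equation}
If $\ol n=0$ and $\|\Delta n\|_{4/3}$ is small, then $\|n\|_{C^{1/2}}\le\frac12$. Taking $N=1\pm n$ and using the Schauder estimate for $\psi_N$, we see that $\int\Delta n\,d\mu$ is bounded for such $n$. Thus $\mu$ has a density $u\in L^4$, with $\ol u=1$.

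Now take $N=\exp(s\Delta)u+\eps$. With $u_s=\exp(s\Delta/2)u$, we have
\[
-\int u\Delta N=\int|\nabla u_s|^2\ge\int(\Lambda-K)u_s^2 .
\]
As $s\to0$, we have $\nabla^2\psi_N\to\nabla^2\psi_u$ in $L^4$ and $u/N\to u/(u+\eps)\le1$ in $L^2$. Let $s\to0$ and then $\eps\to0$ in \eqref{eqn_dual}. Lemma \ref{lemma_hessian}(a) gives
\[
\tfrac\Lambda3|S|\ge\left(\Lambda-\tfrac34h^2-\tfrac94h^2\right)\int u^2\ge\tfrac\Lambda2|S|,
\]
a contradiction. After scaling, we have $N$ with $\ol N=3/\Lambda$ and $\Q(N)>1$.

\emph{Step 2:} Let $f$ be the first eigenfunction with $\ol f=1$. We use the collar \eqref{eqn_homothetic} of appendix \ref{appendix_collars} on $D=S\times[-2,2h]$. Take $H_t$ constant on $S$, zero for $t\le0$, with $0\le\partial_tH_t\le1$ and $H_{2h}=h$. Take $N_t=f$ for $t\le-1$, $N_t=N$ for $t\ge0$, and convex combinations in between.

The right side of \eqref{eqn_R} is at least $\Q(N)-1>0$ for $t\ge0$. For $t\le0$ it equals $(-\Delta+K)N_t>0$. Normalize the scale factor by $a(2h)=1$. Then $0\le-2\log a\le2h^2\ol N\le1$, so $\frac15\le a^3\le1$, and the bound on $\Vol(D)$ follows.

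Let $T=\{f\le4\}\times[-2,-1]$, where $R=2\Lambda/a^2$. By Lemma \ref{lemma_hessian}(b), $\int_{\{f>4\}}f\le|S|/2$, so $\Vol(T)\ge|S|/10$. The area element of the slices is nondecreasing in $t$. Hence the integral of $k$ over any slice is at most $\int_Sk+\int_D|\nabla k|$. As the lapse is at most $4$ on $T$, the last claim follows. Finally, close up the minimal end $t=-2$ using Lemmas \ref{lemma_glue} and \ref{lemma_cap}, leaving $D$ unchanged.
\end{proof}

Together with Lemma \ref{lemma_lower}, this proves the lower bound for $\lambda_0$ in Theorem \ref{thm_main}.

\subsection{Cutting the neck}
\begin{definition}
A fill-in $\Omega$ is \textbf{simple} if it is orientable, $R>0$, $\partial\Omega=\Sigma$, and every closed, connected, two-sided surface in $\Omega$ separates. It has \textbf{property $(M_V)$} if it contains compact sets $T\subset D$ with
\[
\Vol(D)\le V,\qquad\Vol(T)\ge1/V,\qquad R\ge1/V\text{ on }T,
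\]
such that $\int_Tk\le5\int_D|\nabla k|$ for all Lipschitz $k\ge0$ vanishing on $\Sigma$.
\end{definition}

\begin{prop}\label{prop_matter}
Given $(\Sigma,\gamma)$ and constants $A,h_0>0$, there is a $V$ with the following property. Suppose $H$ has a valid fill-in in which the least area in the homology class of $\Sigma$ is at least $A$. If $h_0<H'<H$, then there is a simple fill-in with property $(M_V)$ and mean curvature greater than $H'$.
\end{prop}
\begin{proof}
Take $\Omega$ and $W_0$ from Lemma \ref{lemma_simple}. For $0<h\le h_0$ let
\[
I(h)=\min_{W\supset W_0}\big(|\partial W|+h\Vol(\Omega\sm W)\big).
\]
This function is concave and nondecreasing, and $0<I\le|\Sigma|$. So $I-hI'$ is nondecreasing with values in $[0,|\Sigma|]$, and $\int-hI''\,dh\le|\Sigma|$. Hence there is an $h\ge h_0\exp(-200|\Sigma|/A)$ at which $I$ is twice differentiable and $-h^2I''(h)\le A/100$.

Let $W$ be a minimizer for this $h$ (Theorem \ref{thm_gmt}). Then $|\partial W|\ge A$ and $\Vol(\Omega\sm W)\le|\Sigma|/h$. The second variation with normal speed $\phi$ is
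\[
0\le\int_{\partial W}|\nabla\phi|^2+\left(K-\tfrac12(R+h^2+|\mathrm{II}|^2)\right)\phi^2 .
\]
So the components $S_i$ of $\partial W$ are spheres with $\Lambda_i=\Lambda(S_i)>0$. Moving $\partial W$ outward by $s\phi$ gives a competitor for $I(h+s)$, whence
\[
I''(h)\le\int_{\partial W}\left(|\nabla\phi|^2+K\phi^2-2\phi\right).
\]
On $S_i$ let $\phi$ be the first eigenfunction with mean $1/(2\Lambda_i)$. Lemma \ref{lemma_hessian}(b) gives $\sum_i|S_i|/\Lambda_i\le-2I''(h)\le A/(50h^2)$. Thus the components with $\Lambda_i<24h^2$ have total area less than $A/2$.

Each of the other components bounds a component of $W$. Replace that component by the ball of Proposition \ref{prop_ball} with boundary mean curvature $2h$, and smooth the seam by Lemma \ref{lemma_glue}. The result is simple. Let $T$ be the union of the sets $T$ in these balls, and let $D$ be the union of the sets $D$ and the closure of $\Omega\sm W$. Proposition \ref{prop_ball} and \eqref{eqn_trace} give property $(M_V)$, the constant $5$ allowing for the smoothing.
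\end{proof}

\section{Superharmonic functions on simple fill-ins}\label{sec_harmonic}
Fix $(\Sigma,\gamma)$ and $h_0>0$. In this section $\Omega$ is any simple fill-in with mean curvature $H\ge h_0$ whose boundary metric lies in a fixed small $C^1$ neighborhood of $\gamma$. Also, $G$ is any smooth superharmonic function on $\Omega$ with $0<G\le1$ in the interior. \emph{All constants, and all rates of convergence, are independent of $\Omega$ and $G$.}

\subsection{Harmonic coordinates}
We use Stern's level set method \cite{stern} in the form given by Hirsch, Miao and Tsang \cite[Proposition 2.2]{hmt}. Let $u$ be harmonic on a compact oriented 3-manifold $X$ with $R\ge0$. On $\partial X$ put $\varphi=u|_{\partial X}$, $p=\nabla\varphi$ and $w=\partial_\nu u$. Then
\begin{multline}\label{eqn_stern}
\int_X\frac{|\nabla^2u|^2}{2|\nabla u|}+\int_{\partial X}H|\nabla u|\\
\le2\pi\int\chi(\{u=t\})\,dt+\int_{\{p\ne0\}}\frac{\langle\nabla w,p\rangle-w|p|^{-2}\nabla^2\varphi(p,p)}{|\nabla u|}.
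\end{multline}
As in the work of Dong and Song \cite{dong_song}, the resulting Hessian bound lets us use harmonic functions as coordinates on part of the manifold.

Embed $\Sigma$ in the unit sphere of $\R^4$ so that the four coordinates are Morse functions. Let $\Phi:\Omega\to\R^4$ be the harmonic extension, and put
\[
e=|d\Phi|,\qquad J^2=\sum_{a<b}|d\Phi^a\wedge d\Phi^b|^2,\qquad\rho=1-|\Phi|^2 .
\]
Then $J\le e^2$, $|\nabla\rho|\le2e$ and $-\Delta\rho=2e^2$. On $\Sigma$ we have $\rho=0$, $J\le Ce$, and $e\ge e_0$ for a constant $e_0>0$. We regard $\rho$ as a measure of depth.

\begin{lemma}\label{lemma_bounds}
We have $\displaystyle\int_\Sigma He+\int_\Omega\Big(e^2+\frac{|\nabla^2\Phi|^2}{e}+\frac{J^2}{e}\Big)\le C$.
\end{lemma}
\begin{proof}
Apply \eqref{eqn_stern} to a component $u$ of $\Phi$. A closed component of a regular level set would bound a region, which the maximum principle forbids. So $\chi(\{u=t\})$ is at most the number of components of $\{\varphi=t\}$, which is bounded. The last integrand in \eqref{eqn_stern} equals $\langle\nabla\operatorname{arsinh}(w/|p|),p\rangle$. Since $\varphi$ is Morse, we may integrate by parts and bound its integral by
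\[
C\int_\Sigma\log(1+2|w|/|p|)\le C'+\frac{h_0}2\int_\Sigma|w| .
\]
Absorbing the last term bounds the first and third integrals in the lemma. The second is $\int_\Sigma\Phi\cdot\partial_\nu\Phi$. For the fourth, test $-\Delta\rho=2e^2$ against the Lipschitz function $J^2/e^3$:
\[
2\int_\Omega\frac{J^2}e\le C\int_\Omega\frac Je|\nabla^2\Phi|+2\int_\Sigma\frac{J^2}{e^2}\le C\Big(\int_\Omega\frac{J^2}e\Big)^{1/2}+C.\qedhere
\]
\end{proof}

In particular $\int_\Sigma H\le C$. With Lemma \ref{lemma_simple}, this recovers the known fact that $\lambda_0<\infty$.

Let $\pi$ be the projection of a tubular neighborhood of $\Sigma\subset\R^4$ onto $\Sigma$. Let $\vartheta$ be a cutoff supported in that neighborhood and equal to $1$ near $\Sigma$. For a function or form $\phi$ on $\Sigma$, put $\hat\phi=\Phi^*(\vartheta\,\pi^*\phi)$.

For $F\in C^2(\R^4)$ we have $|\Delta(F\circ\Phi)|\le2C_Fe^2$. If $u$ is harmonic with $u=F$ on $\Sigma$, the maximum principle therefore gives
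\begin{equation}\label{eqn_variance}
|F\circ\Phi-u|\le C_F\,\rho .
\end{equation}
Taking $F\ge0$ to vanish exactly on $\Sigma$, we find $\delta_0>0$ such that $\vartheta\equiv1$ near $\Phi(\{\rho\le\delta_0\})$. Let $dA$ be the area form of $\gamma$, and define
\[
\omega=\widehat{dA},\qquad j\,dV=-d\rho\wedge\omega .
\]
The form $\omega$ is closed on $\{\rho\le\delta_0\}$. Moreover $|\omega|\le CJ$, $|j|\le Ce^2|\nabla\rho|$, and $|\nabla j|\le C(e^2|\nabla^2\Phi|+e^4)$.

\subsection{The degree of a superharmonic function}
We use three cutoffs with values in $[0,1]$. They depend on a large number $M$ and on small numbers $\delta<\delta_0/4$ and $t$:
\begin{itemize}
\item $\eta=\eta_M$ is $1$ for $e\le M$, is $0$ for $e\ge M^2$, and is linear in $\log e$ between;
\item $\theta$ is $0$ for $\rho\le\delta$, is $1$ for $\rho\ge2\delta$, and is linear in $\rho$ between;
\item $f$ is $0$ for $G\le t$, is $1$ for $G\ge\sqrt t$, and is linear in $\log G$ between.
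\end{itemize}
Lemma \ref{lemma_bounds} gives
\begin{equation}\label{eqn_eta}
\int_\Omega|\nabla\eta|^2+\int_\Sigma(1-\eta^2)\le\frac CM,\qquad\int_\Omega|\nabla\eta|J\le\frac C{\log M}.
\end{equation}
Let $\xi$ be Lipschitz and vanish on $\Sigma$. Testing $\Delta G$ against $\xi^2/(G+\eps)$ and letting $\eps\to0$ gives
\begin{equation}\label{eqn_log}
\int_\Omega\xi^2\Big(\frac{-\Delta G}G+\frac12|\nabla\log G|^2\Big)\le2\int_\Omega|\nabla\xi|^2,\qquad\|\xi\nabla f\|_2\le\frac{4\|\nabla\xi\|_2}{|\log t|}.
\end{equation}

Next let $z=\min(\rho,G/t)$. This function is superharmonic, vanishes on $\Sigma$, and equals $\rho$ on $\{G>t\}$. Test $\Delta z$ against $\zeta^2(1-z/4\delta)_+$, for any Lipschitz $\zeta$, and use $2|\zeta||\nabla\zeta||\nabla z|\le\zeta^2|\nabla z|^2/8\delta+8\delta|\nabla\zeta|^2$. The result is
\begin{equation}\label{eqn_flux}
\int_{\{\rho<2\delta,\ G>t\}}\zeta^2\Big(e^2+\frac{|\nabla\rho|^2}{8\delta}\Big)\le\int_\Sigma\zeta^2|\partial_\nu z|+8\delta\int_\Omega|\nabla\zeta|^2 .
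\end{equation}

For a function $q$ on $\Omega$, define
\[
\langle q\rangle=-\int_\Omega q\,d\theta\wedge\omega=\frac1\delta\int_{\{\delta<\rho<2\delta\}}q\,j,\qquad\dg=\frac{\langle f\eta^2\rangle}{|\Sigma|}.
\]
Roughly, $\dg$ is the degree with which the region where $G$ is not small covers $\Sigma$ at depth $\delta$. The next lemma says that this degree is the same over all parts of $\Sigma$.

\begin{lemma}\label{lemma_degree}
If $t$ is small in terms of $M$ and $\delta$, then every Lipschitz function $\phi$ on $\Sigma$ satisfies
\[
\Big|\langle f\eta^2\hat\phi\rangle-\dg\int_\Sigma\phi\,dA\Big|\le\frac{C\|\phi\|_\infty}{\log M}.
\]
\end{lemma}
\begin{proof}
Since $\Sigma$ is connected, $(\phi-\ol\phi)dA=d\alpha$ with $\|\alpha\|_\infty\le C\|\phi\|_\infty$. Then $|d\hat\alpha|\le C\|\phi\|_\infty J$, and $d\hat\alpha=(\hat\phi-\ol\phi)\omega$ where $\rho\le\delta_0$. By Stokes' theorem, $\int d(\theta f\eta^2)\wedge d\hat\alpha=0$. So the left side is at most
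\[
C\|\phi\|_\infty\int_\Omega\theta\,|\nabla(f\eta^2)|\,J\le C\|\phi\|_\infty\Big(\int_\Omega|\nabla\eta|J+\frac{M^2}\delta\|\rho\nabla f\|_2\|e\|_2\Big).
\]
Now use \eqref{eqn_eta} and \eqref{eqn_log}.
\end{proof}

\begin{definition}
A family of pairs $(\Omega,G)$ has \textbf{positive degree} if there is a $\dg_0>0$ such that $\dg\ge\dg_0$ throughout the family whenever $M$ is large, $\delta$ is small in terms of $M$, and $t$ is small in terms of $M$ and $\delta$. A bounded function $s\ge0$ on $(\Sigma,\gamma)$ is \textbf{$\eps$-spread} if
\[
|\ol s-1|+\|\Delta^{-1}(s-\ol s)\|_{C^{1/2}}\le\eps .
\]
\end{definition}

\begin{prop}\label{prop_spread}
Given a family of positive degree and $\eps>0$, there is an $L$ such that every member admits an $\eps$-spread function $s\le L$ that vanishes outside the subset $\{G>0\}\cup\{|\partial_\nu G|\ge1/L\}$ of $\Sigma$.
\end{prop}
\begin{proof}
Take $M$ large, then $r$ small, $\delta=r^5$, and then $t$ small. Let $Y\subset\Sigma$ be the set where $G>0$ or $|\partial_\nu G|\ge t\delta$. Take a maximal $r$-separated set $\{p_k\}$ in $\Sigma$, with Voronoi cells $Q_k$, and let $Y_k=Y\cap B_{2r}(p_k)$. Call $k$ \emph{bad} if $|Y_k|<r^5$.

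Let $\psi:\Sigma\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on the bad cells, and zero outside the balls $B_{2r}(p_k)$ with $k$ bad. Put $\zeta=\eta\hat\psi$. We have $|\partial_\nu z|\le\delta$ off $Y$, and $|\partial_\nu z|\le2M^2$ where $\eta\ne0$. So the right side of \eqref{eqn_flux} is at most $C(M^2r^3+\delta r^{-2})$. Where $\eta\ne0$ we also have $|j|/\delta\le CM^2\delta^{-1/2}(e^2+|\nabla\rho|^2/8\delta)$. Lemma \ref{lemma_degree} now gives
\[
\dg_0\int_\Sigma\psi^2\,dA\le\frac C{\log M}+CM^4r^{1/2}.
\]
Thus the total area $b$ of the bad cells can be made as small as we like.

Let $s=\sum|Q_k|\,|Y_k|^{-1}\one_{Y_k}$, summed over the $k$ that are not bad. Then $s\le Cr^{-3}$. The integral of $s$ over a ball of radius $\ell$ is at most $C\ell^2$ if $\ell\ge r$. If $\ell\le r$, it is at most $C\min(r^2,\ell^2r^{-3})\le C\ell^{4/5}$. By the standard bounds on the Green's function of $\Sigma$, the functions $\Delta^{-1}(s-\ol s)$ are therefore bounded in $C^{3/4}$, independently of all parameters.

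Finally, $|\int(s-1)\phi\,dA|\le C(r+b)\|\phi\|_{C^1}$ for all $\phi$. By the Arzel\`a--Ascoli theorem, $s$ is $\eps$-spread once $r$ and $b$ are small enough.
\end{proof}

\subsection{Two families of positive degree}
\begin{prop}\label{prop_bump}
Fix a smooth $\varphi:\Sigma\to[0,1]$ that equals $1$ on a nonempty open set. The pairs $(\Omega,G)$ with $G$ the harmonic extension of $\varphi$ have positive degree.
\end{prop}
\begin{proof}
Fix a smooth $\phi\ge0$ supported in $\{\varphi=1\}$ with $\int\phi\,dA=1$. By \eqref{eqn_variance}, $G\ge\frac12$ where $\hat\phi\ne0$ and $\rho\le2\delta$. So $f=1$ there. The form $\hat\phi\,\omega$ is closed on $\{\rho\le\delta_0\}$. Hence by Stokes' theorem and \eqref{eqn_eta},
\[
\langle f\eta^2\hat\phi\rangle=\int_\Sigma\eta^2\phi\,dA-\int_\Omega(1-\theta)\,d(\eta^2)\wedge\hat\phi\,\omega=1+O(1/\log M).
\]
Now apply Lemma \ref{lemma_degree}.
\end{proof}

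\begin{prop}\label{prop_degree}
Fix $V$. The pairs $(\Omega,G)$ such that $\Omega$ has boundary metric $\gamma$ and property $(M_V)$, and $-8\Delta G=R(1-G)$, have positive degree.
\end{prop}
The idea is that matter forces $G$ to be of definite size on a region where $j>0$. The delicate point is to rule out cancellation from the region where $j<0$.

\begin{proof}
\emph{Step 1: Shallow layers are small.} For $\kappa>0$ let $\zeta_\kappa=\min(1,(j/\kappa-1)_+)$. By Lemma \ref{lemma_bounds}, the Dirichlet energy of $\eta_M\zeta_\kappa$ is at most $C(M,\kappa)$. On $\Sigma$ we have $j=|\partial_\nu\rho|$. Apply \eqref{eqn_flux} with the constant $1$ in place of $G$, so that $z=\rho$:
\begin{equation}\label{eqn_degenerate}
\int_{\{\rho<2\delta\}}\eta_M^2(1-\zeta_\kappa)^2\Big(e^2+\frac{|\nabla\rho|^2}{8\delta}\Big)\le2\kappa|\Sigma|+C(M,\kappa)\delta .
\end{equation}
In the same way $\int_{\{\rho<2\delta\}}|\nabla\rho|^2\le C\delta$. Where $\eta_M\zeta_\kappa\ne0$ we have $|\nabla\rho|\ge c(M,\kappa)>0$, so this part of $\{\rho<2\delta\}$ has volume at most $C(M,\kappa)\delta$. Since $\kappa$ is arbitrary,
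\begin{equation}\label{eqn_shallow}
\int_{\{\rho<2\delta,\ e\le M\}}e^2\to0\quad\text{as }\delta\to0,\text{ for each }M .
\end{equation}

\emph{Step 2: Using the matter.} Let $\xi=\min(1,(2-2e/e_0)_+)$. This function vanishes on $\Sigma$, and its energy is bounded. By \eqref{eqn_shallow} and the bound $\Vol\{e>M\}\le C/M^2$, the volume of $\{\xi+\rho<\delta\}$ tends to zero with $\delta$. On $T\cap\{G<\sqrt t\}$ we have $-\Delta G/G\ge1/(16V\sqrt t)$. So \eqref{eqn_log}, applied to $\xi+\rho$, shows that the volume of $T\cap\{G<\sqrt t\}$ tends to zero with $t$. Hence $\int_Tf\ge1/(2V)$ for small $t$.

Write $\eta_*=\eta_{1/\kappa}$ for small $\kappa$, and $X=\int_\Omega f\eta_*^2e^2$. Both $\nabla\xi$ and $1-\xi$ vanish where $e<e_0/2$, and $\nabla\xi$ vanishes where $e>e_0$. So property $(M_V)$ and \eqref{eqn_log} give
\begin{gather*}
\int_Tf\xi\le5\int_D(\xi|\nabla f|+f|\nabla\xi|)\le\frac{C\sqrt V}{|\log t|}+C\sqrt X,\\
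\int_Tf(1-\xi)\le CX+C\kappa^2 .
\end{gather*}
Therefore $X\ge c_1>0$ for all small $\kappa$ and $t$, with $c_1$ independent of both.

\emph{Step 3: A positive contribution to the degree.} Let $\zeta=\eta_*\zeta_\kappa$. Test $-\Delta\rho=2e^2$ against $f\eta_*^2\theta$. By \eqref{eqn_eta} and \eqref{eqn_log},
\[
2\int_\Omega f\eta_*^2\theta e^2\le\frac1\delta\int_{\{\delta<\rho<2\delta\}}f\eta_*^2|\nabla\rho|^2+C\sqrt\kappa+\frac C{\delta|\log t|}.
\]
For small $\delta$ the left side is at least $c_1$, by \eqref{eqn_shallow}. On the right, use $\eta_*^2\le2\eta_*^2(1-\zeta_\kappa)^2+2\zeta$, inequality \eqref{eqn_degenerate}, and the bound $|\nabla\rho|^2\le C(\kappa)j$ on the support of $\zeta$. This gives
\[
c_1\le C(\kappa)\big(\langle f\zeta\rangle+\delta\big)+C\sqrt\kappa+\frac C{\delta|\log t|}.
\]
We now fix $\kappa$ small. There is then a $c_2>0$ such that
\begin{equation}\label{eqn_positive}
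\langle f\zeta\rangle\ge c_2
\end{equation}
whenever $\delta$ is small and $t$ is small in terms of $\delta$.

\emph{Step 4: Smoothing $\zeta$ on the boundary.} Let $\phi=\exp(r^2\Delta)(\zeta|_\Sigma)$, so that $0\le\phi\le1$ and $|\nabla\phi|\le C/r$. We claim that $\int_\Sigma|\zeta-\phi|^2\to0$ as $r\to0$.

Integrating the heat equation in time gives $(\zeta-\phi)dA=d\alpha$ with $|\alpha|\le Cr$. Let $\vartheta_r$ be a cutoff on $\R^4$, equal to $1$ near $\Sigma$ and supported within distance $r$ of it, with $|d\vartheta_r|\le C/r$. The closed form $\sigma=\Phi^*d(\vartheta_r\pi^*\alpha)$ is supported in $\{\rho<2r\}$ and satisfies $|\sigma|\le Ce^2$. By the spectral theorem and Stokes' theorem,
\[
\int_\Sigma|\zeta-\phi|^2\le\int_\Sigma\zeta(\zeta-\phi)=\int_\Omega d\zeta\wedge\sigma\le C(\kappa)\Big(\int_{\{\rho<2r,\ e\le\kappa^{-2}\}}e^2\Big)^{1/2}.
\]
The claim follows from \eqref{eqn_shallow}.

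\emph{Step 5: A region on which $f$ is nearly constant.} Fix $M$ and $\delta$. For a large constant $b$, let $W$ minimize $|\partial W|-b\int_W\rho$ (Theorem \ref{thm_gmt}). By \eqref{eqn_trace}, $\int_{\Omega\sm W}\rho\le|\Sigma|/b$. Together with \eqref{eqn_shallow}, this gives
\begin{equation}\label{eqn_outside}
\int_{\{e\le M^2\}\sm W}e^2\to0\quad\text{as }b\to\infty .
\end{equation}
We claim that for large $b$ there is a union $W'$ of a bounded number of components of $W$ with
\begin{equation}\label{eqn_discard}
\frac1\delta\int_{\{\delta<\rho<2\delta\}\sm W'}\eta^2|j|\le\frac{c_2}8 .
\end{equation}
Since $|j|\le Ce^3$, the set $\{|j|<\kappa'\}$ contributes at most $C(\kappa')^{1/3}/\delta$. Fix $\kappa'$ so that this is less than $c_2/16$. It then suffices to make $\Vol(E\sm W')$ small, where
\[
E=\{\delta\le\rho\le2\delta,\ e\le M^2,\ |j|\ge\kappa'\}.
\]
Below, $C'$ may depend on $M$ and $\delta$ but not on $b$.

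The set $E'=\{\delta/2<\rho<4\delta,\ e<2M^2,\ |j|>\kappa'/2\}$ has volume at most $C'$. By Lemma \ref{lemma_bounds}, there is a cutoff $\zeta'$, equal to $1$ on $E$ and supported in $E'$, with $\int|\nabla\zeta'|\le C'$. The map $(\rho,\pi\circ\Phi):E'\to(0,1)\times\Sigma$ is a local diffeomorphism whose differential and inverse differential are bounded by $C'$. Given a function $k\ge0$ of bounded variation supported in $E'$, sum it over the fibers of this map and apply the Sobolev inequality of $(0,1)\times\Sigma$. This gives $\|k\|_{3/2}\le C'\int|\nabla k|$. Taking $k=\zeta'\one_{W_i}$ for each component $W_i$ of $W$, we obtain
\[
\sum_i\Vol(E\cap W_i)^{2/3}\le C'\Big(|\partial W|+\int|\nabla\zeta'|\Big)\le C' .
\]
Let $W'$ consist of the $n$ components for which $\Vol(E\cap W_i)$ is largest. Then $\Vol(E\sm W')\le C'n^{-1/2}+|\Sigma|/(b\delta)$, which proves \eqref{eqn_discard}.

Next we bound the capacity of each $W_i$, by a level set argument like those in \cite{munteanu_wang}. Let $v$ equal $1$ on $W_i$, vanish on $\Sigma$, and be harmonic in between. Each component of a regular level set of $v$ bounds a region, which contains $W_i$ by the maximum principle. Two such regions would be nested, and $v$ would be constant between their boundaries. So the regular level sets are connected. As $\partial W_i$ has mean curvature $b\rho$, inequality \eqref{eqn_stern} on $\Omega\sm W_i$ gives
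\[
h_0\int_\Omega|\nabla v|^2=h_0\int_\Sigma|\nabla v|\le4\pi+b\int_{\partial W_i}\rho|\nabla v|=4\pi+2b\int_\Omega ve^2\le4\pi+Cb .
\]
By \eqref{eqn_log} with $\xi=v$, it follows that $\int_{W'}|\nabla f|^2\to0$ as $t\to0$.

\emph{Step 6: Conclusion.} Let $M\ge\kappa^{-2}$ and $q=\eta^2(\zeta-\hat\phi)=\zeta-\eta^2\hat\phi$. The energy of $q$ is at most $C(M,r)$. Apply Stokes' theorem on $W'$ to $fq(1-\theta)\omega$. With \eqref{eqn_discard}, this gives
\[
|\langle fq\rangle|\le\frac{c_2}8+C\int_{\partial W}|q|e^2+C\int_{\{\rho<2\delta\}}|\nabla q|e^2+CM^2\int_{W'}|\nabla f|e .
\]
By \eqref{eqn_trace} with $k=|q|e^2$,
\[
\int_{\partial W}|q|e^2\le M^4\int_\Sigma|\zeta-\phi|+C(M,r)\Big(\int_{\{e\le M^2\}\sm W}e^2\Big)^{1/2}.
\]
Given $M$, choose in turn $r$ small by Step 4, $\delta$ small by \eqref{eqn_shallow}, $b$ large by \eqref{eqn_outside}, and $t$ small by Step 5. Then $|\langle fq\rangle|\le c_2/4$. By \eqref{eqn_positive} and Lemma \ref{lemma_degree}, $\dg\int_\Sigma\phi\ge\frac34c_2-C/\log M$. Thus $\dg\ge c_2/(2|\Sigma|)$ for large $M$.
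\end{proof}

\section{Behavior at the threshold}\label{sec_proof}

\subsection{Redistributing mean curvature}
The next lemma turns a well-spread gain in mean curvature into a gain at every point. The sets $B$ and $Z_i$ are needed only for parts (2) and (3) of the theorem, and they may be empty.

\begin{lemma}\label{lemma_redistribute}
Given Bartnik data $(\Sigma,\gamma,H)$, there is an $\eps_0>0$ with the following property. Let $H_i$ be smooth functions that have valid fill-ins and a common positive lower bound. Suppose that
\[
H_i\ge H+\eps_i\left(s_i-\tfrac14\right)+\beta\one_B\qquad\text{on }\Sigma\sm Z_i .
\]
Here $\eps_i\to0^+$, the $s_i$ are uniformly bounded and $\eps_0$-spread, $\beta>0$, the set $B$ is open, and the sets $Z_i$ lie in a fixed compact subset of $B$ with $|Z_i|=o(\eps_i)$. Then $H+\eps_i/8$ has a valid fill-in for large $i$.
\end{lemma}
\begin{proof}
\emph{Step 1:} We first smooth $H_i$ by the quasi-spherical equation of Bartnik \cite{bartnik} (see also \cite{shi_tam, wang_wei}). By \eqref{eqn_R} with $N=1/w$, a positive solution of
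\[
\partial_tw=\mathcal P(w):=-\Delta(1/w)+(K-1)/w-w/4
\]
defines a collar of positive scalar curvature with slice data $(\gamma,w)$. Start from a smooth function that is less than $\min(H_i,\max H+\beta+1)$ and within $\eps_i^2$ of it. By the maximum principle, the solution exists and stays between fixed positive constants for a time independent of $i$ \cite{lsu}. Stop at $\tau=\eps_i/(1+4\max|\mathcal P(H)|)$. By Lemmas \ref{lemma_glue} and \ref{lemma_simple}, $w(\tau)$ has a valid fill-in.

The difference $y=w-H$ solves
\[
\partial_ty=\operatorname{div}(w^{-2}\nabla y+y\,\mathbf b)+cy+\mathcal P(H),
\]
with $\mathbf b$ and $c$ bounded uniformly in $i$. Let $\Gamma$ be the solution operator of the homogeneous equation from time $0$ to time $\tau$. By the estimates of Nash and Aronson \cite{aronson, lsu}:
\begin{itemize}
\item the kernel of $\Gamma$ is nonnegative and at most $C\tau^{-1}\exp(-\operatorname{dist}^2/C\tau)$;
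\item $\Gamma s_i$ is uniformly H\"older continuous at scale $\sqrt\tau$;
\item $\Gamma\phi$ and $\Gamma^*\phi$ tend uniformly to $\phi$, for each smooth $\phi$.
\end{itemize}
Duhamel's formula gives
\[
y(\tau)\ge\eps_i\left(\Gamma s_i-\tfrac12-o(1)\right)+\Gamma(\beta\one_B-C\one_{Z_i}).
\]
On a fixed small neighborhood of the sets $Z_i$ the last term is nonnegative, because there $\Gamma\one_B\to1$ and $\Gamma\one_{Z_i}\le C|Z_i|/\tau\to0$. Elsewhere it is at least $-o(\eps_i)$, by the Gaussian bound.

Mollify $\Gamma s_i$ at scale $\eps_i^{3/4}$. This gives a smooth $\tilde s\ge0$ with $\|\tilde s-\Gamma s_i\|_\infty\to0$ and $\eps_i\|\tilde s\|_{C^1}\to0$. The difference $\tilde s-s_i$ is bounded and tends weakly to zero. Since $\Delta^{-1}$ is compact from $L^\infty$ to $C^{1/2}$, the function $\tilde s$ is $2\eps_0$-spread for large $i$. Moreover
\[
H^0:=H+\eps_i\left(\tilde s-\tfrac58\right)<w(\tau).
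\]

\emph{Step 2:} Consider the collar \eqref{eqn_homothetic} for $0\le t\le1$, with
\[
H_t=(1-t)H^0+t(H+\eps_i/8),\qquad N=\eps_i\left(\Delta^{-1}(\tilde s-\ol{\tilde s})+4\eps_0\right).
\]
Then $N\ge2\eps_0\eps_i$ and $\|N\|_{C^{1/2}}\le6\eps_0\eps_i$. Also $\|H_t\|_{C^1}\le\|H\|_{C^1}+1$. The first two terms on the right of \eqref{eqn_R} add up to
\[
-\partial_tH_t-\Delta N=\eps_i\left(\ol{\tilde s}-\tfrac34\right)\ge\eps_i\left(\tfrac14-2\eps_0\right).
\]
By the Schauder estimate for $\psi_t$, the other terms are at most $C\eps_0\eps_i$ in absolute value, with $C$ depending only on $\gamma$ and $H$. So $R>0$ if $\eps_0$ is small. Attach this collar to a simple fill-in with mean curvature greater than $H^0$, and rescale.
\end{proof}

\subsection{The inner mass}
\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
Scale $H$ so that $\lambda_0=1$. Suppose that $m(\lambda_i)\ge c>0$ along a sequence $\lambda_i\nearrow1$. Proposition \ref{prop_matter} gives a single $V$ and simple fill-ins $(\Omega_i,g_i)$ with property $(M_V)$, whose mean curvatures are at least $H-\eps_i/4$ for some $\eps_i\to0^+$.

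Solve $-8\Delta G_i=R(1-G_i)$ with $G_i=0$ on $\Sigma$. Then $0<G_i<1$ in the interior. The metric $(1-G_i)^4g_i$ is scalar-flat and induces $\gamma$ on $\Sigma$. By Propositions \ref{prop_degree} and \ref{prop_spread}, there are a constant $L$ and $\eps_0$-spread functions $s_i\le L$ such that its mean curvature satisfies
\[
H_i\ge H-\tfrac14\eps_i+4|\partial_\nu G_i|\ge H-\tfrac14\eps_i+4L^{-2}s_i .
\]
For large $i$ we have $\eps_i\le4L^{-2}$. Lemma \ref{lemma_redistribute} then gives a valid fill-in of $H+\eps_i/8$. By Lemma \ref{lemma_lower}, $\lambda_0>1$, a contradiction.
\end{proof}

\subsection{Pointwise sharpness}
\begin{prop}\label{prop_strict}
Let $0<H\le H^+$ and $H\not\equiv H^+$. If $\lambda H^+$ has a valid fill-in for every $\lambda\in(0,1)$, then some function greater than $H$ has a valid fill-in.
\end{prop}
The idea is to attach a collar that is much thicker where $H^+>H$, and then to restore the boundary metric conformally. This transfers mean curvature through the interior to the rest of $\Sigma$.

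\begin{proof}
Choose a disk $B$ and $\beta>0$ with $H^+\ge H+3\beta$ on $B$. Choose smooth functions $\varphi,\varphi_1:\Sigma\to[0,1]$ supported in $B$, with $\varphi=1$ on a smaller disk and $\varphi_1=1$ on the support of $\varphi$. Let $\eps_0$ be given by Lemma \ref{lemma_redistribute}. Let $L$ be given by Propositions \ref{prop_bump} and \ref{prop_spread}, with $\eps=\eps_0$ and $h_0=\frac14\min H$.

\emph{Step 1: The collar.} For $\mu\in(0,1)$ and $\lambda\in[\frac12,1]$, consider the metric $N^2dt^2+\gamma_t$ with
\begin{gather*}
\gamma_t=(1-t(\varphi+\mu))^{-4}\gamma,\qquad H_t=\lambda H^+-C_0t(\varphi_1+\mu),\\
N=\frac{4(\varphi+\mu)}{(1-t(\varphi+\mu))H_t}.
\end{gather*}
Its slices are umbilic, with mean curvature $H_t$. At $t=0$ we have $|\Delta N|+N\le C(\varphi_1+\mu)$, with $C$ independent of $\mu$, $\lambda$ and $C_0$. So by \eqref{eqn_collar} we can fix $C_0$ such that $R>0$ for $0\le t\le t_0(\mu)$. Put $C_1=C_0+\max H^+$ and fix $\mu\le1/(C_1L^2)$. From now on constants may depend on $\mu$.

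For large $i$ take $\lambda=1-\mu4^{-i}$. Glue the collar to a simple fill-in with mean curvature greater than $\lambda H^+$, leaving the collar unchanged. Let $\Omega_\eps$ be the part of the result with $t\le\eps$. Let $u=u_\eps$ be harmonic on $\Omega_\eps$ with boundary values $\varphi$. The conformal factor $U=1-\eps(u+\mu)$ turns $\Omega_\eps$ into a valid fill-in of $(\Sigma,\gamma)$ with mean curvature
\begin{equation}\label{eqn_new}
\tilde H=U^{-2}H_\eps-4\eps U^{-3}\partial_\nu u .
\end{equation}

\emph{Step 2: A lower bound.} For $C$ large and $\eps$ small, the function $\frac t\eps(\varphi-C(\eps-t))$ is subharmonic on $\{0\le t\le\eps\}$. It is at most $u$ at both ends, with equality at $t=\eps$. Hence $\partial_tu\le\varphi/\eps+C$ on the boundary, and
\[
\tilde H\ge U^{-2}H_\eps\,\frac{\mu-C\eps}{\varphi+\mu}\ge c>0 .
\]

\emph{Step 3: Choice of $\eps$.} Let $E(\eps)$ be the Dirichlet energy of $u_\eps$. It is at most the energy of $\hat\varphi$, which is bounded by Lemma \ref{lemma_bounds}. Extend $u_{\eps/2}$ by $\varphi$ over the layer $\{\eps/2\le t\le\eps\}$. Since $u_\eps$ is harmonic and has the same boundary values as this extension,
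\[
\int_{\{\eps/2\le t\le\eps\}}|\nabla(u_\eps-\varphi)|^2\le E(\eps/2)-E(\eps)+C\eps .
\]
Sum this over $\eps=2^{-k}$ for $i\le k<2i$. For one of these values the left side is at most $C/i$, and we fix that value.

The function $u-\varphi$ vanishes on the boundary and has bounded Laplacian in the collar. Boundary gradient estimates at scale $\eps$ therefore give $\int_\Sigma(\partial_\nu u)^2\le C/(i\eps)$. Hence the set $Z_i=\{4\eps U^{-3}\partial_\nu u>\beta\}$ has area at most $C\eps/i$. It lies in the support of $\varphi$, because $\partial_\nu u\le0$ wherever $\varphi=0$.

\emph{Step 4: Conclusion.} Let $s_i\le L$ be the spread function for $(\Omega_\eps,u)$, and put $\eps_i=4\eps/L^2$. Outside $B$ we have $-\partial_\nu u\ge s_i/L^2$, so \eqref{eqn_new} gives
\[
\tilde H\ge H-C_1\mu\eps+\eps_is_i\ge H+\eps_i\left(s_i-\tfrac14\right).
\]
On $B\sm Z_i$ it gives $\tilde H\ge H+2\beta-o(1)$. So Lemma \ref{lemma_redistribute} applies.
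\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(2) and (3)]
For (2), apply Proposition \ref{prop_strict} to the pair $H'\le\lambda_0H$, and then use Lemma \ref{lemma_lower}. For (3), suppose that $H'$ has a valid fill-in. Proposition \ref{prop_strict}, applied to the pair $\lambda_0H\le H'$, gives a valid fill-in with mean curvature greater than $\lambda_0H$. By Lemma \ref{lemma_lower}, this contradicts the definition of $\lambda_0$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec_open}
By Proposition \ref{prop_strict}, a positive critical parameter strictly decreases whenever $H$ is increased anywhere. The same is then true of the quasi-local mass $\sqrt{|\Sigma|/16\pi}\,(1-\lambda_0^{-2})$ of \cite{jauregui}. Among the functions comparable to $\lambda_0H$, Theorem \ref{thm_main} leaves exactly one undecided.

\begin{prob}[{\cite[Problem 2]{jauregui}}]
Does $(\Sigma,\gamma,\lambda_0H)$ have a valid fill-in?
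\end{prob}
Our estimates control harmonic functions on nearly critical fill-ins, but not their curvature, and they do not produce a smooth limit.

\begin{prob}
Is $m(\lambda)\le C(\lambda_0-\lambda)$?
\end{prob}
This holds for spherically symmetric data, by the explicit formula in \cite{jauregui}. Our proof gives no such rate.

\appendix
\section{Collars and gluing}\label{appendix_collars}
The metric $u^4g$ has scalar curvature $u^{-5}(-8\Delta u+Ru)$ and boundary mean curvature $u^{-2}H+4u^{-3}\partial_\nu u$. For a metric $N^2dt^2+\gamma_t$, the Gauss equation and the variation of mean curvature give
\begin{equation}\label{eqn_collar}
\tfrac12NR=-\partial_tH_t-\Delta_{\gamma_t}N+\left(K_t-\tfrac12H_t^2-\tfrac12|\mathrm{II}_t|^2\right)N .
\end{equation}

We use collars whose slices differ by scalings and diffeomorphisms (compare \cite{ms, miao_piubello}). Let $N_t>0$ and $H_t$ be smooth families of functions on $(S,\gamma)$. Put $c_t=\frac12\ol{N_tH_t}$, and solve $\Delta\psi_t=N_tH_t-2c_t$. Let $F_t$ be the flow of $\nabla\psi_t$, and let $a(t)>0$ satisfy $a'=c_ta$. In the metric
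\begin{equation}\label{eqn_homothetic}
a^2\left((N_t\circ F_t)^2dt^2+F_t^*\gamma\right)
\end{equation}
the slices have second fundamental form $aF_t^*\big((c_t\gamma+\nabla^2\psi_t)/N_t\big)$. So up to the scaling $a$ and the diffeomorphism $F_t$, the slice at time $t$ has data $(\gamma,H_t)$. Under the same identification, \eqref{eqn_collar} becomes
\begin{equation}\label{eqn_R}
\begin{split}
\tfrac12a^2NR={}&-\partial_tH_t-\Delta N+\left(K-\tfrac34H_t^2\right)N\\
&-\frac{|\tf\psi_t|^2}{2N}+c_tH_t-\langle\nabla\psi_t,\nabla H_t\rangle .
\end{split}
\end{equation}

The next lemma is Theorem 5 of Brendle, Marques and Neves \cite{bmn}, applied after extending one metric across the seam. The $C^0$ statement is read off from their construction.

\begin{lemma}\label{lemma_glue}
Glue two compact manifolds with $R>0$ along isometric boundary components whose outward mean curvatures have positive sum. Then the union has a smooth metric with $R>0$. This metric can be taken to agree with the given one on a chosen side. On the other side it differs from the given one only near the seam, and arbitrarily little in $C^0$.
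\end{lemma}

\begin{lemma}\label{lemma_cap}
A sphere $S$ with $\Lambda(S)>0$ bounds a ball with $R>0$ and positive boundary mean curvature.
\end{lemma}
\begin{proof}
Mantoulidis and Schoen \cite[section 1]{ms} construct a metric with $R>0$ on $S\times[0,1]$ for which one end is minimal and isometric to $S$, while the other is round and mean-convex. By Lemma \ref{lemma_glue}, close up the round end with a spherical cap smaller than a hemisphere. Then apply a conformal factor close to $1$ in $C^2$ that equals $1$ on $S$ and has positive outward derivative there.
\end{proof}

\section{Minimizing surfaces and simple fill-ins}\label{appendix_gmt}
We use the standard existence and regularity theory for surfaces of prescribed mean curvature, called $\mu$-bubbles in \cite{gromov}.

\begin{thm}\label{thm_gmt}
Let $\Omega$ be a compact 3-manifold with connected boundary $\Sigma$, and let $h\ge0$ be a smooth function with $h<H$ on $\Sigma$. Let $W_0$ be a compact domain in the interior, possibly empty, whose boundary has mean curvature less than $h$. Then $|\partial W|-\int_Wh$ has a minimizer among sets $W_0\subset W\subset\Omega$. Its boundary is smooth, is disjoint from $\Sigma$ and $W_0$, and has mean curvature $h$.
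\end{thm}

The complement of a minimizer is connected, since filling a cavity would lower the functional. For a Lipschitz function $k\ge0$, compare $W$ with $W\cup\{k>s\}$ and integrate in $s$. This gives
\begin{equation}\label{eqn_trace}
\int_{\partial W}k+\int_{\Omega\sm W}hk\le\int_\Sigma k+\int_{\Omega\sm W}|\nabla k| .
\end{equation}

\begin{lemma}\label{lemma_simple}
Suppose $H$ has a valid fill-in in which the least area in the homology class of $\Sigma$ is $A\ge0$, and let $0<H'<H$. Then there is a simple fill-in with mean curvature greater than $H'$. It contains a compact domain $W_0$ with minimal boundary, possibly empty, such that $|\partial W|\ge A$ for all $W\supset W_0$.
\end{lemma}
\begin{proof}
If the fill-in is not orientable, pass to its orientation cover and single out one copy of $\Sigma$. Solve $-\Delta w=1$ with $w=0$ on $\Sigma$ and $\partial_\nu w=1$ on the rest of the boundary. For small $\eps$, the conformal factor $1+\eps w\ge1$ makes $R>0$ and the whole boundary strictly mean-convex. The mean curvature of $\Sigma$ stays above $H'$. Every closed, connected, two-sided stable minimal surface is now a sphere with $\Lambda>0$.

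Cut along a maximal family of disjoint stable minimal spheres with connected complement. In the result every closed, connected, two-sided surface separates. Otherwise an area minimizer in its integral homology class would have a nonseparating component, contrary to maximality. Here the boundary is a barrier, and a component of a minimizer that touches it is one of the minimal boundary spheres.

Now minimize area in the class of $\Sigma$, and keep the region adjacent to $\Sigma$. Its other boundary components are stable minimal spheres. Cap them off by Lemmas \ref{lemma_glue} and \ref{lemma_cap}, changing the metric only inside the caps. The result is simple. Let $W_0$ be the union of the caps. For $W\supset W_0$, the surface $\partial W$ projects to a cycle homologous to $\Sigma$ in the original fill-in, and its area does not increase. So $|\partial W|\ge A$.
\end{proof}

The last lemma is proved in \cite{jauregui} for spheres of positive curvature.

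\begin{lemma}\label{lemma_lower}
If $H$ has a valid fill-in and $0<H'<H$, then $H'$ is of positive type.
\end{lemma}
\begin{proof}
Take $H_t=H'-Ct$ and $N_t=1/H_t$ in \eqref{eqn_homothetic}, for $-\tau\le t\le0$. If $C$ is large and then $\tau$ is small, we have $R>0$ and $H_{-\tau}<H$. By Lemmas \ref{lemma_glue} and \ref{lemma_simple}, $H'$ has a fill-in with $R>0$. As in the proof of \cite[Proposition 5]{jauregui}, a conformal change supported near an interior point, with a small pole there, creates a minimal surface homologous to $\Sigma$ and keeps $R\ge0$. That argument uses neither the genus nor the curvature of $\Sigma$.
\end{proof}

\end{document}
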